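# Subspace Exploration Revisited: One Short Proof of the Lower Bounds for Projected Frequency Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

In projected frequency estimation, an $n\times d$ array must be summarized before one learns which of its columns are of interest. Cormode, Dickens and Woodruff showed that approximating the number of distinct projected rows then takes $2^{\Omega(d)}$ space, and that the same holds for frequency moments, heavy hitters and sampling. We derive all four bounds from one short argument. Each bit of an Index instance is assigned a random subcube of rows. A single expectation shows that the query aimed at one subcube makes all the others, taken together, negligible. No distance guarantee for a code, concentration inequality or alphabet reduction is needed.

## 1 Introduction

An analyst rarely knows in advance which attributes of a table will matter. It would be useful to compress the table once, and later ask for statistics of any chosen set of columns. Cormode, Dickens and Woodruff [3], whom we abbreviate CDW, formalized this task. Their main result is that it usually needs space exponential in the number of columns.

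The result applies to several basic questions about the chosen columns.

- **Diversity.** How many combinations of values occur?
- **Skew.** How uneven are their frequencies, and which combinations dominate?
- **Sampling.** Can we draw a combination with probability proportional to a power of its frequency?

CDW answer these questions with two families of codes and three hard instances, each analyzed separately. We show that one family of cubes and one inequality suffice.

## 2 Preliminaries and Definitions

Let $[Q]=\{0,\dots,Q-1\}$ with $Q\ge2$, and let $A\in[Q]^{n\times d}$. For a set $C$ of columns, the *frequency vector* $f=f(A,C)$ records, for each pattern $w\in[Q]^C$, the number $f_w$ of rows whose restriction to $C$ is $w$. For $p\ge0$, put
$$F_p(A,C)=\sum_{w:\,f_w>0}f_w^p .$$
Rows may repeat, and the empty array has $F_p=0$.

**Computational Model.** A randomized algorithm maps $A$ to a summary. It then receives $C$ and must answer from the summary. Its *space* is the maximum length of the summary in bits. Computation and random coins are free, so the model includes one-pass streaming in any row order.

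### 2.1 Problem Definitions

In the first two problems, the answer must be correct with probability at least $2/3$ for each fixed $A$ and $C$.

- **$F_p$ estimation.** A *$\beta$-approximation* is a number in $[F_p/\beta,\ \beta F_p]$.
- **$\ell_p$ heavy hitters.** Fix $\phi\in(0,1)$ and $\gamma>1$. Report every $w$ with $f_w\ge\phi\|f\|_p$ and no $w$ with $f_w<(\phi/\gamma)\|f\|_p$.
- **$\ell_p$ sampling.** Fix $\eta\in(0,1/2)$ and $b>0$, and let $\Delta=(nd)^{-b}$. Output each $w$ with probability $(1\pm\eta)f_w^p/F_p\pm\Delta$.

CDW also require a sampler to estimate the probability of its output. Our lower bound holds without this requirement.

### 2.2 Related Work

The closest work is [3], which contains the only earlier proofs of these bounds that we know. We take three ideas from it. The first is to reduce from Index. The second is to expand a set of columns into all rows supported on it, which is their $\mathsf{star}$ operator. The third is to query that set when $p<1$ and its complement when $p>1$. We change how the sets are chosen, how their interference is bounded, and how the bit is recovered.

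Averaging over random codewords, instead of requiring a minimum distance, is Shannon's random coding idea [8]. The expectation in Lemma 3.3 has the form of the classical union–Bhattacharyya bound (see [4]). Shared random strings are also a familiar device in reductions from Index. Jayram, Kumar and Sivakumar [5] used them to simplify the one-way lower bound for Hamming distance, and Chen et al. [1] use random points in such a reduction for kernel density estimation.

Liberty et al. [7] study itemset frequencies, where the columns are also chosen after the data. Chierichetti et al. [2] recently simplified a case of their lower bound. The errors there are additive in $n$, so row sampling gives polynomial space and those bounds do not imply the present ones. Our label column in Section 5 resembles the division of a row into an address and data in [7].

## 3 Contributions

### 3.1 Summary of Results

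We prove the lower bounds of CDW, collected here in one statement.

**Theorem 3.1** ([3, Theorems 4.1, 5.3, 5.4 and 5.5]). *Each of the following projected problems requires $2^{\Omega(d)}$ bits of space:*

1. *$(Q/k)$-approximation of $F_0$ on queries of size $k$, where $Q>k$, $k\le d/2$ and $k=\Omega(d)$;*
2. *$\ell_p$ heavy hitters on binary data, for any fixed $p>1$;*
3. *constant-factor approximation of $F_p$ on binary data, for any fixed $p>0$ with $p\ne1$;*
4. *$\ell_p$ sampling on binary data, for any fixed $p>0$ with $p\neq1$.*

CDW impose the condition $k=\Omega(d)$ within their proof. Some such condition is necessary, since for constant $k$ and $Q$ a table of $O(d^k)$ bits answers every query.

Our proofs of parts 1 and 3 work over every alphabet and for approximation factors $Q^{\Omega(k)}$. Table 1 lists the steps that are replaced. The $F_0$ count in [3] is already short, but it needs a growing alphabet and is not used for the other three parts. Ours is a single line that, with a change of norm, serves for all of them.

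**Table 1: Ingredients of the two proofs.**

| Step | In [3] | Here |
|---|---|---|
| Choice of sets | All words of one weight; also a random code, via a Chernoff bound under negative correlation and a union bound | Independent bits and Markov's inequality |
| $F_0$ | A count for $Q>k$, then re-encoding for smaller alphabets | Inequality (3), for every $Q$ |
| Heavy hitters | Extra all-ones rows, multiplicity bounds for each type of pattern, two code parameters tuned to $p$ | Read a label |
| $F_p$ | The heavy hitters instance for $p>1$; a Hamming ball estimate, concavity and an appendix lemma for $p<1$ | Inequality (3) in another norm |
| Sampling | Separate reductions for $p<1$ and $p>1$ | Read the same label |

### 3.2 Cubes and Random Words

Let $k\le d/2$. Arrange $2k$ of the columns in pairs, named $(t,0)$ and $(t,1)$ for $1\le t\le k$.

**Definition 3.2 (cube).** For $x\in\{0,1\}^k$, let $S(x)=\{(t,x_t):1\le t\le k\}$. The *cube* $B(x)$ consists of the $Q^k$ rows that are arbitrary on $S(x)$ and zero elsewhere.

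On a query $C$ with $|S(x)\cap C|=m$, the cube shows exactly $Q^m$ patterns, each $Q^{k-m}$ times. If $x$ and $y$ have Hamming distance $D$, and $\bar y$ is the bitwise complement of $y$, then
$$|S(x)\cap S(y)|=k-D,\qquad |S(x)\cap S(\bar y)|=D. \tag{1}$$
For example, when $k=Q=2$ and $d=4$, the cube $B(00)$ has rows $0000$, $0010$, $1000$, $1010$. It shows four patterns on $S(00)$, two on $S(01)$ and one on $S(11)$.

Given a constant $\theta>0$, define $c>0$, $M$ and $\varepsilon$ by
$$2^{-4c}=\frac{1+2^{-\theta}}2,\qquad M=\lceil2^{ck}\rceil,\qquad \varepsilon=Q^{-2ck}.$$

**Lemma 3.3.** *Let $x_1,\dots,x_M$ be independent and uniform in $\{0,1\}^k$. Fix $i$, and let $D_j$ be the Hamming distance from $x_j$ to $x_i$. With probability at least $1-2^{-ck}$,*
$$\sum_{j\ne i}Q^{-\theta D_j}<\varepsilon. \tag{2}$$

*Proof.* Let $Z=\sum_{j\ne i}2^{-\theta D_j}$. For $j\neq i$, the distance $D_j$ is a sum of $k$ independent fair bits, so
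$$\mathbb E Z=(M-1)\Big(\frac{1+2^{-\theta}}2\Big)^k\le2^{-3ck}.$$
By Markov's inequality, $Z<2^{-2ck}$ with probability at least $1-2^{-ck}$. Since $\log_2Q\ge1$, the sum in (2) is at most $Z^{\log_2Q}$, which is then less than $\varepsilon$. ∎

### 3.3 Overview of Lower Bound Constructions

In Index, Alice has $a\in\{0,1\}^M$ and sends one message to Bob, who has $i$ and must output $a_i$. We use the following standard bound [6], as CDW do. Appendix A recalls its proof.

**Fact 3.4.** *Fix $s>1/2$. A public-coin protocol for Index that succeeds with probability at least $s$ on every input sends $\Omega(M)$ bits.*

In each reduction, the players draw $x_1,\dots,x_M$ from their public coins. Alice builds an array from the cubes $B(x_j)$ and sends its summary. Bob makes one query, determined by $x_i$. The algorithm uses coins independent of the words $x_j$.

It remains to show that, under (2), the answer to the query reveals $a_i$ with probability bounded above $1/2$. Since (2) holds with probability $1-o(1)$, Fact 3.4 then gives space $\Omega(2^{ck})$. Throughout, $k$ is sufficiently large in terms of the fixed parameters.

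## 4 Lower Bounds for $F_0$

**Theorem 4.1.** *For every $Q\ge2$ and $k\le d/2$, a $Q^{k/10}$-approximation to projected $F_0$ on queries of size $k$ requires $\Omega(2^{k/10})$ bits.*

*Proof.* Take $\theta=1$, so that $c=\frac14\log_2\frac43>\frac1{10}$. Alice's array $A$ consists of the cubes $B(x_j)$ with $a_j=1$. Bob queries $S(x_i)$, on which $B(x_j)$ shows $Q^{k-D_j}$ patterns. Under (2),
$$a_i\ \le\ \frac{F_0(A,S(x_i))}{Q^k}\ \le\ \sum_j a_jQ^{-D_j}\ <\ a_i+\varepsilon. \tag{3}$$
Hence an approximation within the factor $\varepsilon^{-1/2}=Q^{ck}$ is at least $\varepsilon^{1/2}Q^k$ exactly when $a_i=1$. ∎

For $k\ge10$ we have $Q/k\le Q^{k/10}$, so part 1 of Theorem 3.1 follows. Taking $Q=2$ and $k=\lfloor d/2\rfloor$ gives $2^{\Omega(d)}$ for binary data directly. The re-encoding in [3, Corollary 4.4] gives $2^{\Omega(d/\log d)}$ for binary rows of length $d$.

**Remark 1 (no randomness is needed when $Q>k$).** In this range we may let the $x_j$ be the $2^{k-1}$ words of even weight. Distinct words are at distance at least two, so
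$$\sum_{j\ne i}Q^{-D_j}\le\sum_{t\ge2}\frac{(k/Q)^t}{t!}<(k/Q)^2 .$$
Thus (3) holds with $\varepsilon=(k/Q)^2$, and a $(Q/k)$-approximation needs $\Omega(2^k)$ bits. This is the explicit bound with which the proof in [3] ends. That proof passes through the larger count $\binom dk$, for distinguishing two values of ratio $Q/k$. We do not recover this intermediate count, which affects only the constant in $2^{\Omega(d)}$.

## 5 $\ell_p$-Frequency Based Problems

Inequality (3) uses only the value of $F_0$ on one cube, together with monotonicity and subadditivity. These ingredients are available for every $p\ne1$.

Fix $p>0$ with $p\neq1$. Set $r=\max\{1,p\}$ and $\theta=|1-p|/r$, and take $c$, $M$ and $\varepsilon$ as in Section 3.2. Define the *mass* of a nonnegative vector by
$$\mu(v)=\Big(\sum_wv_w^p\Big)^{1/r}.$$
Then $\mu(u)\le\mu(u+v)\le\mu(u)+\mu(v)$. The second inequality is the triangle inequality when $p>1$, and follows from $(y+z)^p\le y^p+z^p$ when $p<1$.

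Bob's query is $C_i=S(x_i)$ if $p<1$, and $C_i=S(\bar x_i)$ if $p>1$.

**Lemma 5.1.** *The frequency vector of $B(x_j)$ on $C_i$ has mass $Q^{k-\theta D_j}$.*

*Proof.* With $m=|S(x_j)\cap C_i|$, the mass is $Q^{(m+p(k-m))/r}$. By (1), $m=k-D_j$ when $p<1$, and $m=D_j$ when $p>1$. In both cases the exponent equals $k-\theta D_j$. ∎

So the $i$-th cube has mass $Q^k$, while under (2) the masses of all the others sum to less than $\varepsilon Q^k$.

### 5.1 $\ell_p$ Heavy Hitters Lower Bound

When the algorithm returns a pattern, we can write Alice's bit into that pattern. Let $Q=2$ and $k=\lfloor(d-1)/2\rfloor$, leaving a spare column. The *labelled array* contains all $M$ cubes, with $a_j$ written in the spare column of each row of the $j$-th cube. Bob queries $C_i$ together with this column.

Labelling only renames the patterns of a cube, so it preserves the cube's mass. Let $v$ be the frequency vector of the $i$-th cube, and $g$ that of all the other cubes together. Under (2),
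$$f=v+g,\qquad \mu(v)=2^k,\qquad \mu(g)<\varepsilon2^k,\qquad 2^k\le\mu(f)<(1+\varepsilon)2^k. \tag{4}$$
Every pattern in the support of $v$ carries the label $a_i$.

**Theorem 5.2.** *For fixed $p>1$, $\phi\in(0,1)$ and $\gamma>1$, projected $\ell_p$ heavy hitters on binary data requires $2^{\Omega(d)}$ bits.*

*Proof.* Use the labelled array. Here $\mu$ is the $\ell_p$ norm, and $v$ is supported on the single pattern $w=(0^k,a_i)$. By (4), $f_w\ge2^k>\|f\|_p/(1+\varepsilon)$. Every other pattern has frequency at most $\|g\|_p<\varepsilon\|f\|_p$. For large $k$ we have $1/(1+\varepsilon)\ge\phi$ and $\varepsilon\le\phi/\gamma$. The only correct report is then $\{w\}$, and Bob outputs its label. ∎

### 5.2 $F_p$ Estimation

**Theorem 5.3.** *Fix $p>0$ with $p\ne1$. For every $Q\ge2$ and $k\le d/2$, a $Q^{ck}$-approximation to projected $F_p$ on queries of size $k$ requires $\Omega(2^{ck})$ bits, where $c>0$ depends only on $p$.*

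*Proof.* As in Theorem 4.1, Alice inserts the cubes with $a_j=1$. Bob queries $C_i$. By Lemma 5.1 and (2),
$$a_i\ \le\ \frac{F_p(A,C_i)^{1/r}}{Q^k}\ \le\ \sum_ja_jQ^{-\theta D_j}\ <\ a_i+\varepsilon .$$
Since $r\ge1$, the $r$-th root of a $Q^{ck}$-approximation to $F_p$ is a $Q^{ck}$-approximation to $F_p^{1/r}$. This root is at least $\varepsilon^{1/2}Q^k$ exactly when $a_i=1$. ∎

Part 3 of Theorem 3.1 is obtained with $Q=2$ and $k=\lfloor d/2\rfloor$.

### 5.3 $\ell_p$-Sampling

**Theorem 5.4.** *For fixed $p>0$ with $p\ne1$, projected $\ell_p$ sampling on binary data requires $2^{\Omega(d)}$ bits.*

*Proof.* Alice uses the labelled array with every row repeated $\lceil2^{k/b}\rceil$ times. The repetition preserves the ratios $f_w^p/F_p$ and ensures that $\Delta\le2^{-k}d^{-b}$. Bob draws one sample and outputs its label.

He is correct whenever the sample lies in the support of $v$, which has at most $2^k$ patterns. Since $f\ge v$ entrywise, (4) shows that this has probability at least
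$$(1-\eta)\frac{\mu(v)^r}{\mu(f)^r}-2^k\Delta\ \ge\ \frac{1-\eta}{(1+\varepsilon)^r}-d^{-b}.$$
The right side tends to $1-\eta>1/2$. ∎

This completes the proof of Theorem 3.1.

## 6 Concluding Remarks

The four lower bounds have a common cause. A column query can single out one of exponentially many random cubes, so that it carries almost all of the $F_p$ mass. The effect is governed by $\theta=|1-p|/\max\{1,p\}$, which vanishes exactly in the easy case $p=1$. We have not optimized the constant $c$, and our argument does not close the gap between these exponents and those of the upper bounds in [3, Section 6].

## A Omitted Proof

We recall the usual proof of Fact 3.4. Let $a$ be uniform in $\{0,1\}^M$, let $R$ denote all the coins, and let $\Pi$ be Alice's $L$-bit message. Given $R$, the bits of $a$ are independent and uniform. Each can be guessed from $(\Pi,R)$ with probability at least $s$. Fano's inequality gives
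$$L\ \ge\ I(a;\Pi\mid R)\ \ge\ \sum_{i=1}^M I(a_i;\Pi\mid R)\ \ge\ (1-H(s))\,M,$$
where $H$ is the binary entropy function. Since $s>1/2$, we have $H(s)<1$. ∎
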